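\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\im}{\mathfrak m}
\newcommand{\ip}{\mathfrak p}
\newcommand{\iq}{\mathfrak q}
\newcommand{\ir}{\mathfrak r}
\newcommand{\RR}{\mathfrak R}
\newcommand{\lto}{\longrightarrow}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
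\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}

\title[Wide subcategories closed under products]{Wide subcategories closed under products over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A full subcategory of the category of modules over a ring $R$ is \emph{wide} if it is closed under kernels, cokernels and extensions. When $R$ is commutative and noetherian, the wide subcategories closed under direct sums correspond to the \emph{coherent} subsets of $\Spec(R)$, by a theorem of Krause.

We classify the wide subcategories closed under products. They correspond to the coherent subsets that are convex and have only countably many minimal primes in each connected component. The same subsets classify the right t-exact Bousfield localizations of $\D(R)$. Moreover, every such subcategory is the category of contramodules over an explicit topological ring, and its unbounded derived category embeds fully faithfully in $\D(R)$.
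\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative noetherian ring. Gabriel showed in \cite{Ga} that the Serre subcategories of $\Mod(R)$ closed under direct sums correspond to the specialization closed subsets of $\Spec(R)$. For the derived category $\D(R)$, Neeman proved that arbitrary subsets of $\Spec(R)$ classify both the triangulated subcategories closed under direct sums \cite{N1} and those closed under products \cite{N2}.

The abelian counterpart of a triangulated subcategory is a \emph{wide} subcategory, one that is closed under kernels, cokernels and extensions. Hovey \cite{Ho} began their classification by comparing them with subcategories of $\D(R)$. Takahashi \cite{Ta} settled the case of finitely generated modules. Krause \cite{Kr}, correcting a statement in \cite{Ho}, proved that the wide subcategories closed under direct sums correspond to certain subsets of $\Spec(R)$, which he called \emph{coherent}. This is the abelian version of the first of Neeman's theorems. As far as we know, the abelian version of the second has remained open, even for a polynomial ring in two variables. We obtain it here for every commutative noetherian ring.

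We first recall what is known about wide subcategories closed under products.

They are the abelian categories in which one does homological algebra with complete modules. The standard example is the category of derived complete modules along an ideal, which goes back in this generality to Greenlees and May \cite{GM}. Positselski \cite[Theorem B.1.1]{P1} identified it with the category of contramodules over the adic completion. The perpendicular category of any module of projective dimension at most one is another example, by Geigle and Lenzing \cite[Proposition 1.1]{GL}. Over noncommutative rings there is little restriction on what can occur, as every locally presentable abelian category with a projective generator is a perpendicular subcategory of some module category \cite{P2}.

For commutative noetherian rings, Angeleri H\"ugel, Marks, \v S\v tov\'\i\v cek, Takahashi and Vit\'oria \cite{AMSTV} determined the wide subcategories closed under both products and direct sums. They are the module categories of the flat ring epimorphisms $R\to U$, and they correspond to the coherent subsets closed under generalization. On the derived side, Nakamura and Yoshino \cite{NY} studied the localization functor $\lambda_Y$ attached to an arbitrary subset $Y\subset\Spec(R)$. These functors include both localization at a multiplicative set and derived completion.

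Since Neeman's two theorems have the same answer, one might expect coherent subsets to classify the product-closed wide subcategories too. This turns out to be false for every ring of dimension at least two, and there are exactly two further obstructions. Regard $Y\subset\Spec(R)$ as a poset. We call $Y$ \emph{formally affine} if it is coherent, it is convex, and each of its connected components has at most countably many minimal elements.

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $R$ be a commutative noetherian ring. There is a bijection
\[
\left\{\begin{gathered}
\text{Wide subcategories of }\Mod(R)\\ \text{closed under products}
\end{gathered}\right\}
\longleftrightarrow
\left\{\begin{gathered}
\text{Formally affine}\\ \text{subsets of }\Spec(R)
\end{gathered}\right\}.
\]
It sends a subcategory $\W$ to $\{\ip\mid k(\ip)\in\W\}$, and a subset $Y$ to
\[
\W(Y):=\{M\in\Mod(R)\mid \Ext^*_R(k(\ip),M)=0\text{ for all }\ip\notin Y\}.
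\]
\end{theorem}

We make no assumption on the Krull dimension or the cardinality of $R$, and the subcategories are not assumed to be reflective. The formally affine subsets are also exactly those for which $\lambda_Y$ is right t-exact (Theorem \ref{equiv}).

The countability condition has concrete effects. Every $\mathbb C[x,y]$-module is built, by kernels, cokernels, extensions and products, from modules annihilated by $y$ or by some $x-a$ with $a\in\mathbb C$. The same statement over the field of algebraic numbers is false (see \ref{comb}).

The second main result says what the categories in Theorem \ref{A} are. To a formally affine subset $Y$ we attach a topological ring $\RR_Y$. It is a product of countable inverse limits of flat epimorphic images of quotients of $R$.

\begin{theorem}[See Theorem \ref{structure}]\label{B}
Let $Y$ be formally affine. Restriction of scalars identifies the category of $\RR_Y$-contramodules with $\W(Y)$. The functor $\D(\W(Y))\to\D(R)$ between unbounded derived categories is fully faithful.
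\end{theorem}

Thus flat epimorphisms, completions along countably many closed subsets, and products of these account for all the wide subcategories closed under products.

Section \ref{s1} collects the results that we quote. In section \ref{s2} we show that a wide subcategory closed under products is determined by its residue fields, and we construct the surjections between complete modules that give rise to the two new obstructions. Section \ref{s3} introduces formally affine subsets. We prove that the conditions are necessary in section \ref{s4}. In section \ref{s5} we prove that they are sufficient and deduce both theorems. Section \ref{s6} contains examples and a comparison with Krause's classification.

\section{Algebraic preliminaries}\label{s1}

Throughout, $R$ is a commutative noetherian ring, $k(\ip)$ is the residue field of a prime $\ip$, and $\otimes$ means $\otimes_R$. Complexes are indexed cohomologically. Subcategories are full, nonempty and closed under isomorphisms. Finite sets count as countable. Every prime has finite height, so each element of a subset $Y\subset\Spec(R)$ contains a minimal element of $Y$.

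\begin{para}\textbf{Support and cosupport}.
For $X\in\D(R)$ put
\[
\supp X:=\{\ip\mid k(\ip)\Lotimes X\neq0\},\qquad
\cosupp X:=\{\ip\mid\RHom_R(k(\ip),X)\neq0\};
\]
see \cite{BIK}. The cosupport of a product is the union of the cosupports of the factors. For $Y\subset\Spec(R)$ put
\[
\Loc(Y):=\{X\mid\supp X\subset Y\},\qquad\Col(Y):=\{X\mid\cosupp X\subset Y\}.
\]
Then $\W(Y)=\Col(Y)\cap\Mod(R)$. This class is always closed under products and extensions.

A triangulated subcategory of $\D(R)$ is \emph{localizing} if it is closed under direct sums, and \emph{colocalizing} if it is closed under products. The following result is \cite[Theorem 2.8]{N1} together with \cite[Corollary 2.8]{N2}. The formulation of (2) by residue fields can also be found in \cite[\S5]{AJL}.
\end{para}

\begin{theorem}[Neeman]\label{neeman}\leavevmode
\begin{enumerate}[\rm(1)]
\item $\Loc(Y)$ is the smallest localizing subcategory containing $k(\ip)$ for all $\ip\in Y$. In particular, a complex with empty support or empty cosupport is zero.
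\item Every colocalizing subcategory $\mathsf C\subset\D(R)$ equals $\Col(Y)$, where $Y=\{\ip\mid k(\ip)\in\mathsf C\}$.
\end{enumerate}
\end{theorem}

\begin{para}\label{lambda}\textbf{Localization functors}.
By Theorem \ref{neeman}(1), $\Col(Y)$ is the right orthogonal of $\Loc(\Spec(R)\setminus Y)$. The latter is generated by a set, so the inclusion of $\Col(Y)$ has a left adjoint $\lambda_Y$; see \cite{NY}. A morphism $X\to X'$ identifies $X'$ with $\lambda_YX$ exactly when $X'\in\Col(Y)$ and the support of the cone does not meet $Y$. By Theorem \ref{neeman}(2), every Bousfield localization of $\D(R)$ is of the form $\lambda_Y$. It is \emph{right t-exact} if it preserves $\D^{\le0}(R)$.
\end{para}

\begin{para}\label{coherent}\textbf{Coherent subsets}.
The support of an injective module is its set of associated primes. By \cite[Theorem 1.1]{Kr}, the following conditions on $Y\subset\Spec(R)$ are equivalent:
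\begin{enumerate}[(i)]
\item the modules with support in $Y$ form a wide subcategory;
\item if $f\colon I^0\to I^1$ is a map of injective modules whose associated primes lie in $Y$, then $\Ass(\coker f)\subset Y$.
\end{enumerate}
A subset satisfying them is called \emph{coherent}.
\end{para}

\begin{para}\label{flatepi}\textbf{Local cohomology and flat epimorphisms}.
Let $Z$ be a specialization closed subset of the spectrum of a commutative noetherian ring $A$. We write $\Gamma_Z$ for the functor of sections with support in $Z$, and call $M$ a \emph{$Z$-torsion} module if $\Gamma_ZM=M$. Such a module has support in $Z$, and the terms of its minimal injective resolution are $Z$-torsion. The derived functors $H^i_Z$ commute with directed colimits and with restriction of scalars along surjections, and $\mathbf R\Gamma_ZM\cong\mathbf R\Gamma_ZA\Lotimes_AM$.

We shall use \cite[Theorem 1.2]{AMSTV}. It says that $\Spec(A)\setminus Z$ is the image of $\Spec(U)$ for some flat ring epimorphism $A\to U$ if and only if $H^i_Z(A)=0$ for all $i\ge2$. In that case $Z$ determines the commutative $A$-algebra $U$ up to a unique isomorphism. The ring $U\otimes_Ak(\ip)$ is $k(\ip)$ if $\ip\notin Z$, and is zero if $\ip\in Z$.
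\end{para}

\section{Wide subcategories and points}\label{s2}

For an ideal $\ia$, let $K(\ia)$ be the Koszul complex on some finite set of generators of $\ia$. We begin with four standard tests for cosupport.

\begin{lemma}\label{tests}
Let $X\in\D(R)$.
\begin{enumerate}[\rm(1)]
\item If $E$ is an injective cogenerator, then $\cosupp\Hom_R(X,E)=\supp X$.
\item $K(\ia)\otimes X$ is acyclic if and only if $\cosupp X\cap V(\ia)=\varnothing$.
\item For $s\in R$, $\RHom_R(R[1/s],X)=0$ if and only if $\cosupp X\subset V(s)$.
\item If $X$ is a complex of modules over a commutative $R$-algebra $B$ and $B\otimes k(\ip)=0$, then $\ip\notin\cosupp X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from tensor-hom adjunction. Since $K(\ia)$ is perfect,
\[
\RHom_R(k(\ip),K(\ia)\otimes X)\cong(K(\ia)\otimes k(\ip))\otimes_{k(\ip)}\RHom_R(k(\ip),X).
\]
Hence $K(\ia)\otimes X$ has cosupport $V(\ia)\cap\cosupp X$. By adjunction, $\RHom_R(R[1/s],X)$ has cosupport $\cosupp X\setminus V(s)$. Now (2) and (3) follow from Theorem \ref{neeman}(1). For (4), note that $\Hom_{\D(R)}(k(\ip),X[i])$ is a module over $B\otimes k(\ip)$.
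\end{proof}

By (4), a nonzero $k(\ip)$-vector space has cosupport $\{\ip\}$. In particular,
\begin{equation}\label{points}
Y=\{\ip\mid k(\ip)\in\W(Y)\}\qquad\text{for every }Y\subset\Spec(R).
\end{equation}
The next step is Hovey's comparison with the derived category \cite{Ho}, applied to products.

\begin{proposition}\label{determined}
Let $\W\subset\Mod(R)$ be wide and closed under products, and let $Y=\{\ip\mid k(\ip)\in\W\}$. Then
\[
\Col(Y)=\{X\in\D(R)\mid H^iX\in\W\text{ for all }i\}.
\]
In particular, $\W=\W(Y)$.
\end{proposition}

\begin{proof}
The right-hand side is triangulated because $\W$ is wide. It is closed under products because cohomology commutes with them. Apply Theorem \ref{neeman}(2).
\end{proof}

The problem is therefore to decide when $\W(Y)$ is wide.

\begin{para}\textbf{Complete local domains}.
For primes $\iq\subset\ip$, let $T(\iq,\ip)$ be the completion of the local domain $(R/\iq)_\ip$. It is flat over $R/\iq$, and $T(\iq,\iq)=k(\iq)$. Let $E(\ip)$ be the injective hull of $R/\ip$ and put $E(\iq,\ip):=\Hom_R(R/\iq,E(\ip))$. The latter is the injective hull of the residue field of $(R/\iq)_\ip$, so Matlis duality gives
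\begin{equation}\label{matlis}
T(\iq,\ip)\cong\Hom_R(E(\iq,\ip),E(\ip)).
\end{equation}
\end{para}

\begin{lemma}\label{surj}
Let $\iq\subset\ir\subset\ip$ be primes.
\begin{enumerate}[\rm(1)]
\item $\cosupp T(\iq,\ip)=\{\ip\}$.
\item $T(\iq,\ir)$ is a quotient of a product of copies of $T(\iq,\ip)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $\ip$ act locally nilpotently on $E(\iq,\ip)$, and the other elements of $R$ act invertibly. So $\Tor^R_*(k(\ip'),E(\iq,\ip))=0$ for $\ip'\ne\ip$. By \eqref{matlis} and adjunction, the cosupport of $T(\iq,\ip)$ lies in $\{\ip\}$. It is not empty, since the module is not zero.

(2) Put $B=(R/\iq)_\ip$, so that $\widehat B=T(\iq,\ip)$. As $\ir\subset\ip$, both $T(\iq,\ir)$ and $E(\iq,\ir)$ are $B$-modules. By \eqref{matlis},
\[
\Hom_B(-,T(\iq,\ir))\cong\Hom_R(-\otimes_BE(\iq,\ir),E(\ir)).
\]
Hence maps into $T(\iq,\ir)$ extend along pure monomorphisms of $B$-modules. Choose a surjection $B^{(S)}\to T(\iq,\ir)$. The map $B^{(S)}\to\widehat B^{(S)}$ is pure by faithful flatness, and so is the inclusion $\widehat B^{(S)}\to\widehat B^S$ of a direct sum in a product. The surjection therefore extends to $\widehat B^S$.
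\end{proof}

\section{Formally affine subsets}\label{s3}

A subset $Y\subset\Spec(R)$ is \emph{convex} if $\iq\subset\ir\subset\ip$ and $\iq,\ip\in Y$ imply $\ir\in Y$. The \emph{components} of $Y$ are the classes of the equivalence relation on $Y$ generated by inclusion.

\begin{definition}
A subset $Y\subset\Spec(R)$ is \emph{formally affine} if
\begin{enumerate}[\rm(F1)]
\item $Y$ is coherent;
\item $Y$ is convex;
\item each component of $Y$ has countably many minimal elements.
\end{enumerate}
\end{definition}

For convex subsets, coherence is an affineness condition that can be checked one minimal prime at a time.

\begin{proposition}\label{affine}
Let $Y$ be convex. Put $V=\bigcup_{\iq\in Y}V(\iq)$ and $Z=V\setminus Y$. Then $Z$ is specialization closed, and the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $Y$ is coherent.
\item $H^i_Z(M)=0$ for all $i\ge2$ and all $V$-torsion modules $M$.
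\item For every ideal $J$ with $V(J)\subset V$, there is a flat ring epimorphism $R/J\to U(J)$ such that the image of $\Spec(U(J))$ is $Y\cap V(J)$.
\item The assertion in {\rm(3)} holds whenever $J$ is a minimal element of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ir\in Z$ and $\ir\subset\ip$. Then $\ip\in V$. Since $\ir$ contains an element of $Y$ and $\ir\notin Y$, convexity gives $\ip\notin Y$. So $Z$ is specialization closed.

(1)$\Rightarrow$(2). Let $I$ be a minimal injective resolution of $M$. The terms of $I/\Gamma_ZI$ are injective with associated primes in $Y$. By \ref{coherent}(i), its cohomology has support in $Y$. For $i\ge2$, the module $H^{i-1}(I/\Gamma_ZI)\cong H^i_Z(M)$ also has support in $Z$, so it vanishes.

(2)$\Rightarrow$(1). Let $f\colon I^0\to I^1$ be as in \ref{coherent}(ii). Its kernel and cokernel are $V$-torsion. Since $H^*_Z(I^0)=H^*_Z(I^1)=0$, we get $\Gamma_Z(\coker f)\cong H^2_Z(\ker f)=0$. Thus $\Ass(\coker f)\subset V\setminus Z=Y$.

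(2)$\Rightarrow$(3). Apply \ref{flatepi} to the ring $R/J$ and the subset $Z\cap V(J)$.

(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(2). Let $\iq$ be minimal in $Y$. By \ref{flatepi}, $\mathbf R\Gamma_Z(R/\iq)$ has no cohomology above degree one. Tensoring over $R/\iq$, we see that (2) holds for all $R/\iq$-modules. So it holds for $R/\ip$ whenever $\ip\in V$. Prime filtrations and directed unions give the general case.
\end{proof}

\begin{para}\label{rings}\textbf{The topological ring of a formally affine subset}.
Let $Y$ be formally affine. Flat epimorphisms are stable under base change, so the uniqueness in \ref{flatepi} gives
\begin{equation}\label{basechange}
U(J)/\ia\,U(J)=U(J+\ia)
\end{equation}
for every ideal $\ia$. Note that $U(J)=0$ if $Y\cap V(J)=\varnothing$.

Let $(Y_c)_{c\in C}$ be the components of $Y$. For $\iq\in Y_c$ we have $Y\cap V(\iq)=Y_c\cap V(\iq)$. Hence each $Y_c$ is formally affine, by Proposition \ref{affine}(4). List the minimal elements of $Y_c$ as $\iq_{c,1},\iq_{c,2},\dots$, with repetitions allowed, and put
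\[
J_{c,n}:=(\iq_{c,1}\cdots\iq_{c,n})^n,\qquad U_{c,n}:=U(J_{c,n}).
\]
The image of $\Spec(U_{c,n})$ lies in $Y_c$. By \eqref{basechange} there are canonical surjections $U_{c,n+1}\to U_{c,n}$. We define
\[
\RR_Y:=\prod_{c\in C}\varprojlim_nU_{c,n},
\]
with the product of the inverse limit topologies, each $U_{c,n}$ being discrete. Another listing of the minimal elements gives a cofinal system of ideals, hence the same topological ring.
\end{para}

\section{Subsets determined by wide subcategories}\label{s4}

In this section $Y\subset\Spec(R)$ is a subset such that $\W(Y)$ is wide. We prove (F1), (F2) and (F3) in turn.

\begin{proposition}\label{F1}
The subset $Y$ is coherent.
\end{proposition}

\begin{proof}
Let $E$ be an injective cogenerator. By Lemma \ref{tests}(1), the modules with support in $Y$ form the preimage of $\W(Y)$ under the exact functor $\Hom_R(-,E)$. They therefore form a wide subcategory.
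\end{proof}

\begin{proposition}\label{F2}
The subset $Y$ is convex.
\end{proposition}

\begin{proof}
Let $\iq\subset\ir\subset\ip$ with $\iq,\ip\in Y$. Consider a composite
\[
T(\iq,\ip)^S\lto T(\iq,\ir)\lto T(\iq,\ir)\otimes k(\iq)
\]
whose first map is a surjection given by Lemma \ref{surj}(2). The second map is injective, because $T(\iq,\ir)$ is flat over the domain $R/\iq$. The outer terms have cosupports $\{\ip\}$ and $\{\iq\}$, so they belong to $\W(Y)$. A wide subcategory is closed under images, so $T(\iq,\ir)\in\W(Y)$. By Lemma \ref{surj}(1), $\ir\in Y$.
\end{proof}

\begin{proposition}\label{F3}
Each component of $Y$ has countably many minimal elements.
\end{proposition}

\begin{proof}
Call two minimal elements of $Y$ \emph{linked} if some element of $Y$ contains both. Any two minimal elements of one component are joined by a finite chain of links. Indeed, join them by a sequence in $Y$ whose consecutive terms are comparable, and choose a minimal element inside each term.

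Suppose that some component has uncountably many minimal elements. A connected graph in which all vertices have countable degree is countable. So there are $\iq\in Y$, an uncountable family $(\iq_\alpha)_{\alpha\in\Omega}$ of distinct minimal elements of $Y$, and primes
\[
\ip_\alpha\in Y\quad\text{with}\quad\iq+\iq_\alpha\subset\ip_\alpha.
\]
Apply Lemma \ref{surj} to the chain $\iq_\alpha\subset\iq_\alpha\subset\ip_\alpha$. It gives surjections
\[
\varphi_\alpha\colon A_\alpha\lto k(\iq_\alpha),\qquad\cosupp A_\alpha=\{\ip_\alpha\}.
\]
For $\Lambda\subset\Omega$ put $A_\Lambda=\prod_{\alpha\in\Lambda}A_\alpha$ and $B_\Lambda=\prod_{\alpha\in\Lambda}k(\iq_\alpha)$, regarded as submodules of $A_\Omega$ and $B_\Omega$. Let $A$ and $B$ be the directed unions of the $A_\Lambda$ and the $B_\Lambda$, respectively, over all \emph{countable} $\Lambda$.

We claim that $A\in\W(Y)$. Let $\ip\notin Y$. We show that $\ip\notin\cosupp A$, distinguishing two cases.

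Suppose first that $\iq\not\subset\ip$, and choose $s\in\iq\setminus\ip$. For any module $M$, the complex $\RHom_R(R[1/s],M)$ is represented by
\[
\delta_M\colon M^{\mathbb N}\lto M^{\mathbb N},\qquad(m_i)\longmapsto(m_i-sm_{i+1}).
\]
As $s$ belongs to every $\ip_\alpha$, Lemma \ref{tests}(3) shows that $\delta_{A_\Lambda}$ is bijective for every $\Lambda$. Any sequence in $A$ lies in some $A_\Lambda$ with $\Lambda$ countable, so $\delta_A$ is bijective too. Thus $\cosupp A\subset V(s)$, and $\ip\notin\cosupp A$.

Suppose now that $\iq\subset\ip$. By Proposition \ref{F2}, no $\ip_\alpha$ contains $\ip$. By Lemma \ref{tests}(2), every $K(\ip)\otimes A_\Lambda$ is acyclic. So is the directed union $K(\ip)\otimes A$, and again $\ip\notin\cosupp A$. This proves the claim.

The maps $\varphi_\alpha$ induce a map $A\to B_\Omega$ with image $B$. Its source and target belong to $\W(Y)$. Hence so does its cokernel
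\[
N:=B_\Omega/B.
\]
Since $\Omega$ is uncountable, $N\ne0$. So there is a prime $\ip\in\cosupp N\subset Y$. Choose a minimal element $\iq'$ of $Y$ contained in $\ip$. Removing one index from $\Omega$ does not change $N$, so we may assume that $\iq'\neq\iq_\alpha$ for all $\alpha$. By minimality, no $\iq_\alpha$ contains $\iq'$. Lemma \ref{tests}(2) now shows that $K(\iq')\otimes B_\Lambda$ is acyclic for every $\Lambda\subset\Omega$. Then $K(\iq')\otimes B_\Omega$ and $K(\iq')\otimes B$ are acyclic, and therefore so is $K(\iq')\otimes N$. This contradicts $\ip\in\cosupp N\cap V(\iq')$.
\end{proof}

\section{Wide subcategories determined by subsets}\label{s5}

To prove the converse we compute $\lambda_Y$. Let $Y$ be formally affine, and keep the notation of \ref{rings}. For a free module $F$ define
\[
\Delta_cF:=\varprojlim_n(U_{c,n}\otimes F),\qquad\Delta F:=\prod_{c\in C}\Delta_cF.
\]
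These are additive functors, and there is a natural map $F\to\Delta F$. The first part of the next proof is the usual Artin--Rees argument for the flatness of a completion.

\begin{lemma}\label{flat}
Let $Y$ be formally affine and let $F$ be free. Then $\Delta F$ is flat, and $k(\ip)\otimes F\to k(\ip)\otimes\Delta F$ is bijective for every $\ip\in Y$.
\end{lemma}

\begin{proof}
Fix $c$, and write $J_n=J_{c,n}$ and $F_n=U_{c,n}\otimes F$. Each $F_n$ is flat over $R/J_n$. For a finitely generated module $M$ put $G(M)=\varprojlim_n(M\otimes F_n)$.

An exact sequence $0\to M'\to M\to M''\to0$ of finitely generated modules gives exact sequences
\[
0\lto\frac{M'}{M'\cap J_nM}\otimes F_n\lto M\otimes F_n\lto M''\otimes F_n\lto0.
\]
The transition maps are surjective, so the sequence of limits is exact. Given $n$, let $\ib=\iq_{c,1}\cdots\iq_{c,n}$. For large $m$ the Artin--Rees lemma gives
\[
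M'\cap J_mM\subset M'\cap\ib^mM\subset\ib^nM'=J_nM'.
\]
As also $J_nM'\subset M'\cap J_nM$, the left-hand tower has limit $G(M')$. So $G$ is exact. Taking a finite presentation of $M$, we find that $M\otimes\Delta_cF\to G(M)$ is bijective. Hence $\Delta_cF$ is flat. Products of flat modules over a noetherian ring are flat, so $\Delta F$ is flat.

Now let $\ip\in Y_d$. Tensoring with $R/\ip$ commutes with products. The case $M=R/\ip$ above and \eqref{basechange} give
\[
\Delta F/\ip\Delta F\cong\prod_{c\in C}\varprojlim_n\bigl(U(J_{c,n}+\ip)\otimes F\bigr).
\]
If $c\ne d$, then $Y\cap V(J_{c,n}+\ip)\subset Y_c\cap Y_d=\varnothing$, so the factor indexed by $c$ vanishes. On the other hand $J_{d,n}\subset\ip$ for large $n$. Thus $\Delta F/\ip\Delta F\cong U(\ip)\otimes F$. The last assertion follows because $U(\ip)\otimes k(\ip)=k(\ip)$.
\end{proof}

\begin{proposition}\label{formula}
Let $Y$ be formally affine. For any complex $P$ of free modules, the map $P\to\Delta P$ obtained by applying $\Delta$ termwise identifies $\Delta P$ with $\lambda_YP$.
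\end{proposition}

\begin{proof}
We check the two conditions of \ref{lambda}. By Lemma \ref{tests}(4), each $U_{c,n}\otimes P$ lies in $\Col(Y)$. The towers are countable and have surjective transition maps, so there are exact sequences of complexes
\[
0\lto\Delta_cP\lto\prod_n(U_{c,n}\otimes P)\lto\prod_n(U_{c,n}\otimes P)\lto0.
\]
Hence every $\Delta_cP$ lies in $\Col(Y)$, and so does $\Delta P$.

Let $Q$ be the cone of $P\to\Delta P$, and let $Q_j$ be the two-term complex $P^j\to\Delta P^j$. Fix $\ip\in Y$ and put $K=K(\ip)\otimes R_\ip$. By Lemma \ref{flat}, $k(\ip)\Lotimes Q_j=0$. The cohomology of $K$ has finite length over $R_\ip$, so $K$ lies in the triangulated subcategory generated by $k(\ip)$. Therefore every $K\otimes Q_j$ is acyclic. These complexes are concentrated in a fixed finite range of degrees, and they are the columns of a double complex with total complex $K\otimes Q$. So $K\otimes Q$ is acyclic. Since $k(\ip)$ is a direct summand of $k(\ip)\otimes K$, we conclude that $k(\ip)\Lotimes Q=0$.
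\end{proof}

\begin{theorem}\label{equiv}
For a subset $Y\subset\Spec(R)$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\W(Y)$ is a wide subcategory.
\item $Y$ is formally affine.
\item $\lambda_Y$ is right t-exact.
\item If $\cosupp X\subset Y$, then $\cosupp H^iX\subset Y$ for all $i$.
\item A complex has cosupport in $Y$ if and only if all its cohomology modules do.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Propositions \ref{F1}, \ref{F2} and \ref{F3}.

(2)$\Rightarrow$(3). An object of $\D^{\le0}(R)$ is represented by a complex of free modules in degrees $\le0$. Apply Proposition \ref{formula}.

(3)$\Rightarrow$(4). Let $X\in\Col(Y)$ and $X'=\tau^{\le i}X$. The canonical map $X'\to X$ factors through $X'\to\lambda_YX'$. As $\lambda_YX'\in\D^{\le i}(R)$, the resulting map $\lambda_YX'\to X$ lifts to $X'$. The composite $X'\to\lambda_YX'\to X'$ is the identity, by the universal property of truncation. So $X'$ is a direct summand of $\lambda_YX'$ and lies in $\Col(Y)$. This holds for all $i$, and the truncation triangles give $H^iX\in\Col(Y)$.

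(4)$\Rightarrow$(1). The kernel and cokernel of a map in $\W(Y)$ are the cohomology modules of its cone, which lies in $\Col(Y)$.

Finally, (1)$\Rightarrow$(5) follows from Proposition \ref{determined} and \eqref{points}, and (5)$\Rightarrow$(4) is trivial.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian ring. The assignments $\W\mapsto\{\ip\mid k(\ip)\in\W\}$ and $Y\mapsto\W(Y)$ are mutually inverse bijections
\[
\left\{\begin{gathered}
\text{Wide subcategories of }\Mod(R)\\ \text{closed under products}
\end{gathered}\right\}
\longleftrightarrow
\left\{\begin{gathered}
\text{Formally affine}\\ \text{subsets of }\Spec(R)
\end{gathered}\right\}.
\]
\end{theorem}

\begin{proof}
Let $\W$ be wide and closed under products, with associated subset $Y$. By Proposition \ref{determined}, $\W=\W(Y)$, so $Y$ is formally affine by Theorem \ref{equiv}. Conversely, if $Y$ is formally affine, then $\W(Y)$ is wide by Theorem \ref{equiv}. It is closed under products, and its associated subset is $Y$ by \eqref{points}.
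\end{proof}

\begin{para}\label{contra}\textbf{Contramodules}.
We recall the definition from \cite[\S1]{P2}. Let $\RR$ be a complete and separated commutative topological ring whose open ideals form a base at zero. For a set $S$ put
\[
\RR[[S]]:=\varprojlim_{\mathfrak I}\,(\RR/\mathfrak I)^{(S)},
\]
where $\mathfrak I$ runs over the open ideals. Its elements are the formal sums $\sum r_ss$ whose coefficients converge to zero. A map $f\colon S'\to\RR[[S]]$ extends to $\RR[[S']]$ by $\sum r_ss\mapsto\sum r_sf(s)$. These extensions and the evident maps $S\to\RR[[S]]$ define a monad on the category of sets. Its algebras are the \emph{$\RR$-contramodules}.

We also use the following fact from \cite[Examples 1.2(4)]{P2}. Let $\W\subset\Mod(R)$ be closed under cokernels, and suppose that the inclusion has a left adjoint $L$. Then the underlying set functor identifies $\W$ with the category of algebras over the monad $S\mapsto L(R^{(S)})$.
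\end{para}

\begin{theorem}\label{structure}
Let $Y$ be formally affine, with components $(Y_c)_{c\in C}$.
\begin{enumerate}[\rm(1)]
\item The inclusion $\W(Y)\subset\Mod(R)$ has the left adjoint $H^0\lambda_Y$. The flat $R$-module $\RR_Y$ is a projective generator of $\W(Y)$.
\item Restriction of scalars is an equivalence from the category of $\RR_Y$-contramodules to $\W(Y)$.
\item The product functor $\prod_c\W(Y_c)\to\W(Y)$ is an equivalence.
\item The functor $\D(\W(Y))\to\D(R)$ is fully faithful, with essential image $\Col(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\W=\W(Y)$.

(1) Let $M$ be a module and $N\in\W$. By Theorem \ref{equiv}, $\lambda_YM\in\D^{\le0}(R)$ and $H^0\lambda_YM\in\W$. Hence
\[
\Hom_R(M,N)\cong\Hom_{\D(R)}(\lambda_YM,N)\cong\Hom_R(H^0\lambda_YM,N).
\]
For $F$ free, Proposition \ref{formula} turns this into
\begin{equation}\label{universal}
\Hom_R(\Delta F,N)\cong\Hom_R(F,N).
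\end{equation}
So $\RR_Y=\Delta R$ represents the forgetful functor on $\W$, which is exact and faithful. It is flat by Lemma \ref{flat}.

(2) The kernels of the surjections $\RR_Y\to\prod_{c\in C_0}U_{c,n}$, with $C_0\subset C$ finite, form a base of open ideals. Thus
\[
\RR_Y[[S]]=\prod_c\varprojlim_nU_{c,n}^{(S)}=\Delta(R^{(S)}).
\]
The two monads of \ref{contra} therefore have the same values and the same unit. In both, the extension of a map $S'\to\RR_Y[[S]]$ is $R$-linear. By \eqref{universal} there is only one $R$-linear extension, so the monads coincide. For $N\in\W$ the structure map $\RR_Y[[N]]\to N$ is $R$-linear, so restriction of scalars recovers the module $N$.

(3) Let $N_c,N'_c\in\W(Y_c)$, fix $d\in C$, and put $M=\prod_{c\ne d}N_c$. If $\ip\in Y_d$, then $V(\ip)$ does not meet $\cosupp M\subset Y\setminus Y_d$. So $K(\ip)\otimes M$ is acyclic, and hence $\ip\notin\supp M$. By \ref{lambda}, $\Hom_R(M,N'_d)=0$. It follows that the product functor is fully faithful.

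By \eqref{universal}, every $N\in\W$ is the cokernel of a map $\varphi\colon\Delta F_1\to\Delta F_0$ with $F_0$ and $F_1$ free. We have $\Delta_cF_i\in\W(Y_c)$, by Proposition \ref{formula} applied to $Y_c$. By full faithfulness $\varphi=\prod_c\varphi_c$ for some maps $\varphi_c\colon\Delta_cF_1\to\Delta_cF_0$. Then $N=\prod_c\coker\varphi_c$, and $\coker\varphi_c\in\W(Y_c)$.

(4) By Theorem \ref{equiv}(5), every complex with terms in $\W$ lies in $\Col(Y)$. Conversely, let $X\in\Col(Y)$, and choose a quasi-isomorphism $P\to X$ from a K-projective complex of free modules. By Proposition \ref{formula}, $P\to\Delta P$ is a quasi-isomorphism. The terms of $\Delta P$ lie in $\W$, so the essential image is $\Col(Y)$.

Suppose moreover that $X$ has terms in $\W$. By \eqref{universal}, $P\to X$ factors through a map $\Delta P\to X$, which is then a quasi-isomorphism. For every complex $X'$ with terms in $\W$, \eqref{universal} also gives
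\[
\Hom_{\K(\W)}(\Delta P,X')\cong\Hom_{\K(R)}(P,X')\cong\Hom_{\D(R)}(X,X'),
\]
where $\K$ denotes the homotopy category. This group vanishes when $X'$ is acyclic. So $\Delta P$ is K-projective over $\W$, and the left-hand side is $\Hom_{\D(\W)}(X,X')$.
\end{proof}

\section{Further remarks on convexity and countability}\label{s6}

\begin{para}\textbf{The familiar cases}.
A closed subset $V(\ia)$ is formally affine. Here $\RR_Y$ is the $\ia$-adic completion of $R$, and Theorem \ref{structure}(2) recovers \cite[Theorem B.1.1]{P1}. A coherent subset closed under generalization has finitely many minimal elements, so it is formally affine. These subsets give the flat epimorphisms of \cite{AMSTV}.

A set $Y$ of pairwise incomparable primes is formally affine, whatever its cardinality. Indeed, its components are points, and Proposition \ref{affine}(4) holds with $U(\iq)=k(\iq)$. In this case $\RR_Y=\prod_{\ip\in Y}\widehat{R_\ip}$, in agreement with the computation of $\lambda_Y$ in \cite{NY}.
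\end{para}

The classifications for direct sums and for products agree only in small dimension.

\begin{corollary}\label{dimone}
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\dim R\le1$.
\item Every subset of $\Spec(R)$ is formally affine.
\item Every coherent subset of $\Spec(R)$ is formally affine.
\item $\cosupp X=\bigcup_i\cosupp H^iX$ for every $X\in\D(R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{equiv} gives (2)$\Leftrightarrow$(4), and (2)$\Rightarrow$(3) is trivial.

Assume (1). Every subset is convex. It is coherent by Proposition \ref{affine}(2), since local cohomology vanishes above the dimension. In a component with more than one element, the minimal elements are minimal primes of $R$, so there are finitely many. This proves (2).

If (1) fails, choose primes $\iq\subsetneq\ir\subsetneq\ip$. The set $Y=\{\iq,\ip\}$ is not convex. To see that it is coherent, let $f$ be as in \ref{coherent}(ii). Its cokernel is an $R_\ip$-module. The localization of the cokernel at a prime properly contained in $\ip$ is zero or the cokernel of a map between direct sums of copies of $E(\iq)$, so it has no associated prime other than $\iq$. Hence $\Ass(\coker f)\subset Y$, and (3) fails.
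\end{proof}

\begin{para}\label{comb}\textbf{Independence of the three conditions}.
Let $R=k[x,y]$ with $k$ a field, and let $\im=(x,y)$. The set $\Spec(R)\setminus\{\im\}$ satisfies (F2) and (F3). It fails (F1), because $H^2_\im(R)\ne0$. The set $\{0,\im\}$ satisfies (F1) and (F3) but not (F2), as in the proof above. For $T\subset k$ consider
\[
Y_T:=V(y)\cup\bigcup_{a\in T}V(x-a).
\]
This set is specialization closed, so it satisfies (F1) and (F2). It has a single component, whose minimal elements are $(y)$ and the ideals $(x-a)$. Therefore $\W(Y_T)$ is wide if and only if $T$ is countable.

Now take $k$ algebraically closed. Let $\W$ be the smallest wide subcategory closed under products that contains every module annihilated by $y$ or by some $x-a$. If $k$ is countable, then $\W=\W(Y_k)$, which does not contain $k(x,y)$.

If $k$ is uncountable, write $\W=\W(Y)$, so that $Y\supset Y_k$. By (F3), the ideals $(x-a)$ cannot all be minimal in $Y$, so $0\in Y$. Since $Y_k$ contains every maximal ideal, (F2) gives $Y=\Spec(R)$. Thus $\W=\Mod(R)$.

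The modules annihilated by $y$ are essential here. The set $\bigcup_{a\in k}V(x-a)$ has one minimal element in each component, so it is formally affine over any field.
\end{para}

\begin{para}\textbf{Matlis localizations}.
Condition (F3) has a precedent in the theory of divisible modules. Let $S$ be a multiplicative set of nonzerodivisors in a commutative ring $A$. Then $S^{-1}A$ has projective dimension at most one if and only if $S^{-1}A/A$ is a direct sum of countably presented modules. This is due to Angeleri H\"ugel, Herbera and Trlifaj \cite{AHT}, following work of Hamsher \cite{Ha} and others. That theorem starts from a bound on projective dimension, and we do not use it. In Proposition \ref{F3}, countability comes from the closure properties of the subcategory alone.
\end{para}

\end{document}
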